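# Random replicators with asymmetric couplings: the stability line is the threshold for global convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of random replicator systems is usually obtained by assuming that the dynamics reaches a fixed point without long-term memory, and then testing that fixed point for linear stability. We remove both assumptions for pairwise Gaussian couplings of arbitrary symmetry $\Gamma$. Taking the thermodynamic limit first, we prove that the system converges whenever the co-operation pressure $u$ exceeds $u_c=(1+\Gamma)/(2\sqrt2)$, and that the limit does not depend on the random initial condition. For $|\Gamma|<1$ and $u<u_c$ we prove that it does not converge to any fixed point. Earlier proofs of convergence required $u>\sqrt{(1+\Gamma)/2}$. We also show that the effective single-species process exists for all times and is the limit of the $N$-species dynamics.

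## 1. Introduction

Replicator equations model populations in which each species grows according to its fitness relative to the mean [1]. With random couplings they become disordered systems. If the couplings are asymmetric there is no energy function, and the dynamics has to be studied directly.

Opper and Diederich [2] did this for pairwise couplings, using generating functionals. Galla [3] treated interactions between $p\ge2$ species and compared the possible transitions, including the onset of memory. For $p=2$ both papers locate the transition at

$$u_c(\Gamma)=\frac{1+\Gamma}{2\sqrt2}.\tag{1}$$

The same line occurs in random Lotka–Volterra systems [4,5], where later work has counted equilibria [6,7] and described the fluctuating phase [8].

The derivation of (1) starts from a fixed point ansatz. It does not exclude that a typical initial condition leads to persistent fluctuations, or to a state with memory, when $u>u_c$. Nor does it exclude convergence to a different kind of fixed point when $u<u_c$.

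The convergence proofs known to us require the symmetric part of the interaction matrix to be positive definite, which means $u>\sqrt{(1+\Gamma)/2}$ [1,9]. In this range the fixed point statistics of Lotka–Volterra systems have been established by message passing [10,11]. Gueddari, Hachem and Najim [11] point out that their equations remain solvable down to (1), but that a stable equilibrium is not guaranteed in the gap. For symmetric couplings with noise the free energy is known [12], but it does not determine where the dynamics goes.

The purpose of this paper is to close the gap for the pairwise replicator model. We show that (1) separates convergence from non-convergence when $N\to\infty$ is taken before $t\to\infty$. No ansatz is made, and the initial condition need not be close to the fixed point. The proofs are in section 3 and the appendices, and the resulting theorem is stated in section 4.

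## 2. Model definitions

We study the case $p=2$ of [3],

$$\dot x_i=-x_i\Big[2ux_i+\sum_{j\ne i}J_{ij}x_j-\kappa(t)\Big],\qquad i=1,\dots,N,\tag{2}$$

where $u>0$ and $\kappa(t)$ enforces $N^{-1}\sum_ix_i=1$. The pairs $(J_{ij},J_{ji})$ are independent centred Gaussians with

$$\overline{J_{ij}^2}=1/N,\qquad \overline{J_{ij}J_{ji}}=\Gamma/N,\qquad -1\le\Gamma\le1 .$$

The initial concentrations are independent copies of a variable $x_0$, divided by their empirical mean, and are independent of the couplings. We assume that $x_0$ is positive and bounded, has mean one, and has a square-integrable logarithm. The flat distribution on $[0,2]$ used in [3] is an example.

We write $a=2u$ and $f_\pm=\max(\pm f,0)$. The letter $c$ denotes constants that may change from line to line.

## 3. Effective dynamics and fixed point solutions

### 3.1. Effective theory

The effective process of [2,3] is

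$$\dot x=x\Big[\kappa(t)-ax+\Gamma\int_0^tG(t,t')x(t')\,dt'+\eta(t)\Big],\qquad\langle x(t)\rangle=1.\tag{3}$$

Here $\eta$ is centred Gaussian noise with $\langle\eta(t)\eta(t')\rangle=\langle x(t)x(t')\rangle$, and $G(t,t')=\langle\delta x(t)/\delta\eta(t')\rangle$. Appendix A constructs its solution, and Appendix B proves that it is the limit of (2). We use two reformulations.

**Integrated form.** Kernels act by $(Qf)(t)=\int_0^tQ(t,t')f(t')dt'$. With $X=\int_0^tx$ and $h=\int_0^t(\kappa+\eta)$, equation (3) reads

$$\log x=\log x_0+h-aX+QX,\qquad Q=\Gamma\langle R\rangle .\tag{4}$$

The random kernel $R$ is the response of $X$ to $h$. Linearising (4) gives

$$R=\sum_{j\ge0}a^{-j-1}\,\Pi(Q\Pi)^j,\qquad \Pi(t,t')=a\,x(t')\,e^{-a[X(t)-X(t')]}.\tag{5}$$

The link to (3) is $\frac{d}{dt}(Qf)=\Gamma G\dot f$ whenever $f(0)=0$. Both $Q$ and $G$ are continuous. Note that $\Pi\ge0$, $\Pi1\le1$ and $\langle\Pi(t,t')\rangle\le a$.

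The kernel $Q$ can be obtained by iteration. Keep the process $x$ fixed, and on a finite time interval put

$$\|Q\|_\gamma=\sup_t\int_0^t|Q(t,t')|e^{-\gamma(t-t')}dt' .$$

If $\|Q\|_\gamma\le a/2$, then (5) gives $|R|e^{\gamma t}\le(2/a)\Pi e^{\gamma t}$. Since $\|\langle\Pi\rangle\|_\gamma\le a/\gamma$, the map $Q\mapsto\Gamma\langle R[Q]\rangle$ preserves this ball for $\gamma\ge4/a$. The identity $R[Q]-R[Q']=R[Q](Q-Q')R[Q']$ bounds its Lipschitz constant by $4/(a\gamma)$. For large $\gamma$ the map is a contraction and the ball contains the true kernel. Hence *$Q$ is the limit of the iterates started from zero*. In particular $\|Q\|_{4/a}\le a/2$.

**Operator form.** Let $\mathcal H_{-1}=\{0\}$, and let $\mathcal H_0$ be the square-integrable functions of $x_0$, with norm $\|f\|=\langle f^2\rangle^{1/2}$. Given $\mathcal H_n$, let $W$ map an orthonormal basis of $\mathcal H_n\ominus\mathcal H_{n-1}$ to new independent standard Gaussians. Let $\mathcal H_{n+1}$ be the square-integrable functions of $x_0$ and of all Gaussians introduced so far.

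On the closure $\mathcal H$ of $\bigcup_n\mathcal H_n$, the map $W$ is a linear isometry whose values are jointly Gaussian. If $f\perp\mathcal H_{n-1}$, then $Wf$ is independent of $\mathcal H_n$.

We realise the noise as $\eta(t)=Wx(t)$. Gaussian integration by parts shows that the adjoint of $W$ satisfies $W^\dagger x=Gx$. Thus (3) becomes

$$\dot x=x(\kappa-Mx),\qquad M=a-W-\Gamma W^\dagger,\qquad\kappa=\langle xMx\rangle.\tag{6}$$

A related splitting of a random matrix into a forward and a backward step appears in [13].

Let $\xi$ be a standard Gaussian, and define

$$w_j(\theta)=\langle(\theta+\xi)^j\,1_{\theta+\xi>0}\rangle,\qquad B=\sqrt{w_2}.$$

Suppose $x\ge0$ and $\langle x\rangle=1$, and put $s=\|x\|\ge1$. Since $Wx/s$ is a standard Gaussian, the Cauchy–Schwarz inequality gives $\langle x(\theta+Wx/s)\rangle\le sB(\theta)$. That is,

$$\langle xWx\rangle/s^2\le B(\theta)-\theta/s\qquad\text{for all }\theta.\tag{7}$$

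Bounds of this type are used for non-negative principal components in [14].

Choosing $\theta$ very negative in (7) gives $\kappa\ge as^2/2-c$. On the other hand, $\langle\log x(t)\rangle\le0$ and (6) give $\int_0^t\kappa\le c+at+\int_0^ts$. Therefore, for every $u>0$,

$$\int_0^ts(t')^2dt'\le c(1+t).\tag{8}$$

### 3.2. Fixed point solutions

Put $z=B'=w_1/B$. From $w_2=w_0+\theta w_1$ we have $w_0/B=B-\theta z$. Differentiation gives

$$Bz'=w_0-z^2>0,\qquad Bz''=w_0'-3zz'.$$

So $z$ increases from $0$ to $1$, with $z_0:=z(0)=\pi^{-1/2}>5/9$.

The function $z$ is *concave on* $[0,\infty)$. Indeed, $Bz''$ equals $(6/\pi-2)/\sqrt{2\pi}<0$ at $\theta=0$. At any zero with $\theta>0$ its derivative would be $-\theta w_0'-3z'^2<0$, so it has no first zero.

The fixed point equations of [2,3] reduce to

$$a=b+\Gamma\chi,\qquad b=B(\Delta),\quad\phi=w_0(\Delta),\quad\chi=\phi/b.\tag{9}$$

The expression $b+\Gamma\chi$ equals $2u_c$ at $\Delta=0$. For $\Delta\ge0$ its derivative is $z-\Gamma\Delta z'$, which is at least $z_0$ by concavity. Hence (9) has a solution $\Delta\ge0$ precisely when $u\ge u_c$, and there is then only one.

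Let $u>u_c$, and set

$$z_*=z(\Delta),\qquad s_*=1/z_*,\qquad d=b-\chi=\Delta z_*>0,\qquad\kappa_*=\Delta s_*=ds_*^2 .$$

The map $f\mapsto(\kappa_*+Wf)_+/b$ preserves the sphere $\|f\|=s_*$. For jointly Gaussian standard variables $\xi,\tilde\xi$, the Hermite expansion gives

$$\|g(\xi)-g(\tilde\xi)\|\le\|g'(\xi)\|\,\|\xi-\tilde\xi\| .$$

So the map contracts the sphere by the factor $\sqrt\phi/b<1$. This is the mechanism of Bolthausen's iteration [15]. Its fixed point $x_*$ satisfies $\langle x_*\rangle=1$ and

$$x_*=\frac{(\kappa_*+Wx_*)_+}{b},\qquad W^\dagger x_*=\chi x_*,\qquad y_*:=Mx_*-\kappa_*=(\kappa_*+Wx_*)_-.\tag{10}$$

The iteration can be started from a constant, so $x_*$ does not involve $x_0$.

### 3.3. Global stability and phase transition

We prove two statements about the effective process.

* **(A)** If $u>u_c$, then $V(t)=\int_0^t\|x(t')-x_*\|^2dt'$ is bounded, and $x(t)\to x_*$ almost surely and in mean.
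* **(B)** If $|\Gamma|<1$ and $u<u_c$, then $x(t)$ has no limit in probability.

Sections 3.3.1–3.3.4 assume $u>u_c$.

#### 3.3.1. A bound on the interaction term

For $x\ge0$ with $\langle x\rangle=1$, define

$$\omega=\langle xWx\rangle/s^2-\chi,\qquad \varepsilon=1-s_*/s .$$

Then $\kappa=s^2[d-(1+\Gamma)\omega]$. We claim that, with $k=9/8$,

$$1+k\varepsilon>0,\qquad\omega\le\frac{d\,\varepsilon}{1+k\varepsilon}.\tag{11}$$

Let $\theta(z)$ be the inverse function of $z(\theta)$. The infimum of the right side of (7) equals $\chi$ at $s=s_*$, and its derivative with respect to $1/s$ is $-\theta(1/s)$. Hence

$$\omega\le z_*\int_0^\varepsilon\theta\big(z_*(1-v)\big)\,dv .$$

The function $\theta$ is negative below $z_0$ and convex above it. We compare it with the line through $(z_0,0)$ and $(z_*,\Delta)$. In terms of $v$ this line is $\Delta(1-\Lambda v)$, where $\Lambda=z_*/(z_*-z_0)>2k$.

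For $v\ge0$ the integrand is at most $\Delta(1-\Lambda v)_+\le\Delta(1+kv)^{-2}$. This proves (11) for $\varepsilon\ge0$.

For $v<0$ the integrand is at least $\Delta(1-\Lambda v)$, so $\omega\le d(\varepsilon-\Lambda\varepsilon^2/2)$ when $\varepsilon<0$. Since $\varepsilon\ge1-1/z_*$,

$$\frac2\Lambda-\varepsilon\le1-\frac{2z_0-1}{z_*}\le2-2z_0<\frac1k .$$

Thus $1+k\varepsilon>0$ and $\Lambda/2\ge k/(1+k\varepsilon)$, which proves (11) in this case too.

We need three consequences:

$$\kappa\ge\tfrac d2\big[(1-\Gamma)s^2+(1+\Gamma)s_*^2\big],\tag{12}$$

$$s^2\big[d\varepsilon-(1+\Gamma\varepsilon)\omega\big]\ge\tfrac d{17}(s-s_*)^2\qquad(\Gamma\ge0),\tag{13}$$

$$\kappa\ge\tfrac23\,d\,s\,s_*\qquad(\Gamma\ge0).\tag{14}$$

Inequality (12) follows from $\varepsilon/(1+k\varepsilon)\le\varepsilon-\varepsilon^2/2$. The left side of (13) is at least $d(k-\Gamma)s^2\varepsilon^2/(1+k\varepsilon)$, and $\varepsilon<1$.

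For (14) we must show $\kappa/s^2\ge\frac23d(1-\varepsilon)$. If $\varepsilon\le0$, then $\omega\le d\varepsilon\le0$, which suffices. If $\varepsilon>0$, it suffices that $1-2\varepsilon/(1+k\varepsilon)\ge\frac23(1-\varepsilon)$. This is the inequality $18\varepsilon^2-23\varepsilon+8\ge0$, whose discriminant is negative.

#### 3.3.2. Uncorrelated and anti-correlated couplings

We use the relative entropy $K(t)=\langle x_*\log(x_*/x(t))\rangle\ge0$, the classical Lyapunov function of replicator theory [1]. Put $m=\langle x_*x\rangle$ and $A=a-\chi=d+\Gamma\chi$. By (6) and (10),

$$\dot K=Am-\Gamma\langle x_*W^\dagger x\rangle-\kappa .\tag{15}$$

Since $Wx_*=bx_*-\kappa_*-y_*$, this equals $(1-\Gamma)dm+\Gamma\kappa_*+\Gamma\langle y_*x\rangle-\kappa$. Inserting (12) gives

$$\dot K\le-\tfrac12(1-\Gamma)\,d\,\|x-x_*\|^2+\Gamma\langle y_*x\rangle .$$

For $\Gamma\le0$ the last term is non-positive, and therefore $V\le2K(0)/[(1-\Gamma)d]$.

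#### 3.3.3. Positively correlated couplings and absence of memory

For $\Gamma>0$ that term has the wrong sign. We use positivity of the response instead.

If $f$ is non-negative and non-decreasing, then so is $\Pi f$, because $\Pi f\le f$ and $\frac d{dt}\Pi f=ax(f-\Pi f)$. By (5) and the iteration of section 3.1, $Q$ is a non-negative kernel that preserves this class of functions. Hence

$$Q\ge0,\qquad R\ge0,\qquad G\ge0 .$$

Put $n(t)=s\,s_*-m\ge0$, so that $\|x-x_*\|^2=(s-s_*)^2+2n$. In (15) we have $\langle x_*W^\dagger x\rangle=Gm=s_*Gs-Gn$. Positivity of $G$ and the Cauchy–Schwarz inequality give

$$Gs\ge\langle xW^\dagger x\rangle/s=s(\chi+\omega).$$

Consequently

$$\dot K\le-An+\Gamma Gn-s^2\big[d\varepsilon-(1+\Gamma\varepsilon)\omega\big].$$

Let $E=\int_0^tn$ and $S=\int_0^tm$. We integrate the last inequality using (13), and integrate (15) using (14):

$$AE+\tfrac d{17}\int_0^t(s-s_*)^2\le K(0)+QE,\tag{16}$$

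$$QS+\tfrac23d\,(S+E)\le K(0)+AS.\tag{17}$$

We use (17) to control $Q$, and then (16) to control $V$.

**Step 1: a comparison function.** Set $\beta=A-\frac35d$. Since $a\le b+\chi$,

$$\Gamma\chi<\beta<\min(A,a/2).$$

We have $S+E\ge t$, so (17) shows that $S\to\infty$. It also gives $E\le cS$ for large $t$, and this extends to all $t$ because $m>0$. Finally, it gives $QS\le\beta S$ for all $t$ beyond some $T$.

Let $F(t)=S(t)e^{-L(T-t)_+}$. On $[0,T]$ we have $QF\le F\sup Q/L$, the supremum being over times up to $T$. So for large $L$,

$$QF\le\beta F\quad\text{for all }t .$$

By (5), this implies $RF\le F/(a-\beta)$ in every realisation.

**Step 2: early times are forgotten.** Write $[f]=\limsup_{t\to\infty}f(t)/F(t)$, and measure the memory by

$$\mu=\sup_{t_0}\big[Q(F1_{[0,t_0]})\big]\le\beta .$$

Splitting $f$ at a large time shows that

$$0\le f\le\lambda F\quad\Longrightarrow\quad[Qf]\le\beta[f]+\lambda\mu.\tag{18}$$

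We show that $\mu=0$. Take $f=F1_{[0,t_0]}$, $\nu=\mu/(a-\beta)$ and $\rho=R(f-\nu F)$. Then

$$a\rho=\Pi(f-\nu F+Q\rho),\qquad\rho\le F/(a-\beta).$$

Suppose that $\rho\le\vartheta F+c$ in all realisations, with deterministic $\vartheta,c\ge0$. Apply (18) to $\min\{\vartheta F+c,\,F/(a-\beta)\}$. For any $\delta>0$ this gives

$$f-\nu F+Q\rho\le(\beta\vartheta+\delta)F+c' .$$

Applying $\Pi$, we may replace $\vartheta$ by $(\beta\vartheta+\delta)/a$. By repetition, $\vartheta$ can be made arbitrarily small.

Now $Qf-\nu QF=\Gamma\langle\rho\rangle$, so $[Qf]\le\nu\beta$. Hence $\mu\le\mu\beta/(a-\beta)$. Since $\beta<a/2$, it follows that $\mu=0$.

Equations (16) and (18) now give $A[E]\le\beta[E]$. Thus $[E]=0$, and then $V=o(S)$ by (16). Because $S\le s_*^2t+s_*\sqrt{tV}$, we conclude that $V=o(t)$.

**Step 3: $V$ is bounded.** Set $\phi'=\beta(a-\beta)/\Gamma$. This exceeds $\phi$, since $\Gamma\chi<\beta<a/2$.

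Suppose that $F$ is non-decreasing, $F(0)>0$ and

$$\langle\Pi\rangle F\le\phi'F.\tag{19}$$

Then the iteration for $Q$ preserves the inequality $QF\le\beta F$, because that inequality implies $RF\le\Pi F/(a-\beta)$. So it holds for the true kernel. Taking the supremum of $E/F$ over finite intervals in (16) then gives $E\le cF$, and hence $V\le cF$.

We verify (19) for $F=(1+t)^\alpha e^{-L(T-t)_+}$ with large $T$ and $L$, first for $\alpha=1/2$ and then for $\alpha=0$. Times $t'\le T$ contribute at most $aF/L$ to $\langle\Pi\rangle F$. Realisations with $x_*>0$ contribute at most $\phi F$. It remains to make the contribution from $y_*>0$ and $t'>T$ a small multiple of $F$.

Put $y=Mx-\kappa$ and $Z=\int_0^t|y-y_*|$. Then

$$x(t)\le x_0e^{-y_*t+Z(t)},\qquad\langle Z\rangle\le c\big(\sqrt{tV}+V\big).\tag{20}$$

By step 2, $Z/t\to0$ in probability. For each $\delta>0$ it follows that $X(t)-X(\delta t)\to0$ in probability on $\{y_*>0\}$. The mass of $\Pi(t,\cdot)$ on $[\delta t,t]$ is at most $\min\{1,a[X(t)-X(\delta t)]\}$. For $\alpha=1/2$, earlier times contribute at most $(1+\delta t)^{1/2}$. This proves (19) for $\alpha=1/2$, so $V=O(t^{1/2})$.

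Now $\langle Z\rangle=O(t^{3/4})$. Summing over the times $t=2^j$ shows that $Z/t\to0$ almost surely. By (20), $X(\infty)<\infty$ on $\{y_*>0\}$. For $\alpha=0$ the remaining contribution is at most

$$\big\langle1_{y_*>0}\min\{1,a[X(\infty)-X(T)]\}\big\rangle ,$$

which tends to zero as $T\to\infty$. So (19) holds with $\alpha=0$, and $V$ is bounded.

#### 3.3.4. Convergence of trajectories

We now know that $V$ is bounded for every $\Gamma$. Almost surely, then, $x-x_*$ is square-integrable in time. Likewise $y-y_*=M(x-x_*)-(\kappa-\kappa_*)$ is the sum of a square-integrable and an integrable function of time.

We can therefore choose $t'\in[t-1,t]$ with $x(t')\to x_*$, and we have $x(t)=x(t')e^{-y_*(t-t')+o(1)}$. Since $x_*y_*=0$, this gives $x(t)\to x_*$ almost surely. Convergence in mean follows from Scheffé's lemma. This proves (A).

#### 3.3.5. Absence of fixed points below the transition

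Let $u>0$ be arbitrary, and suppose that $x(t)$ converges in probability to a variable $x$. By (8), the time average of $x(t)$ converges weakly in $\mathcal H$ to $x$. Along a subsequence, the time average of $\kappa(t)$ converges to a number $\kappa$.

The time average of $Mx(t)-\kappa(t)$ is $-t^{-1}\log(x(t)/x_0)$. Its negative part tends to zero in probability, and the whole expression does so on $\{x>0\}$. Writing $w=W^\dagger x$, we obtain

$$x\ge0,\quad\langle x\rangle=1,\qquad y:=ax-\kappa-Wx-\Gamma w\ge0,\qquad xy=0.\tag{21}$$

We show that, for $|\Gamma|<1$, any solution of (21) in $\mathcal H$ forces $u\ge u_c$. In this subsection $\phi$ is the probability that $x>0$, and $\chi$, $b$ are defined afresh. The argument compares two copies of $x$, in the spirit of the bivariate uniqueness method of [16].

Let $T_n$ be the projection onto $\mathcal H_n^\perp$, so that $T_nW=WT_{n-1}$. Put $\sigma_n=\|T_nx\|$.

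All $\sigma_n$ are positive. Otherwise, take the least $n$ with $x\in\mathcal H_n$. Then $w\in\mathcal H_{n-1}$, and on $\{x>0\}$ equation (21) expresses $Wx$ through variables in $\mathcal H_n$. But given those variables, $Wx$ is Gaussian with variance $\sigma_{n-1}^2>0$. This is a contradiction.

**Step 1: stability.** Let a prime denote resampling of all Gaussians not involved in $\mathcal H_n$. Then $\|f-f'\|^2=2\|T_nf\|^2$. With $P=1_{x>0}$, define $L_nf\in\mathcal H_{n-1}^\perp$ by

$$\langle g\,L_nf\rangle=\tfrac12\big\langle PP'(f-f')\big(Wg-(Wg)'\big)\big\rangle,\qquad g\perp\mathcal H_{n-1}.$$

As $n\to\infty$, the product $PP'$ differs by $o(1)$ in norm from $(1-T_n)P$. The latter has mean $\phi$ and is independent of the Gaussian $Wg-(Wg)'$. Moreover, $(1-PP')(x-x')$ vanishes outside the event $P\ne P'$, whose probability is $o(1)$. Hölder's inequality therefore gives

$$\|L_nf\|\le(\sqrt\phi+o(1))\|T_nf\|,\tag{22}$$

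$$L_nWx=\phi\,T_{n-1}x+o(\sigma_{n-1}),\qquad L_nx=T_{n-1}w+o(\sigma_{n-1}).\tag{23}$$

Since $Py=0$, we have $L_ny=0$. Hence

$$\Gamma L_nw=aT_{n-1}w-\phi T_{n-1}x+o(\sigma_{n-1}).$$

For $\Gamma\ne0$, let $\chi$ and $\tilde\chi$ be the roots of $\Gamma\lambda^2-a\lambda+\phi=0$, with $|\chi|\le|\tilde\chi|$. Then

$$L_n(w-\chi x)=\tilde\chi\,T_{n-1}(w-\chi x)+o(\sigma_{n-1}).$$

Because $|\tilde\chi|^2\ge\phi/|\Gamma|>\phi$, the bound (22) forces

$$\|T_n(w-\chi x)\|=o(\sigma_n).\tag{24}$$

Taking imaginary parts shows that $\chi$ is real. For $\Gamma=0$, equation (21) gives $x=(\kappa+Wx)_+/a$ directly, so $w=\chi x$ with $\chi=\phi/a$.

In both cases, (22)–(24) with $f=x$ yield

$$|\chi|\le\sqrt\phi.\tag{25}$$

Put $b=a-\Gamma\chi=\phi/\chi$. Then $|b|\ge\sqrt\phi\ge|\Gamma\chi|$. Since $a>0$, this implies $b\ge\sqrt\phi$.

**Step 2: no memory.** We show that $w=\chi x$ exactly.

First, the event $\{x=y=0\}$ is null. If it had positive probability, it would occur in both copies with probability at least the square of that. There, $Wx-(Wx)'$ equals a variable of norm $o(\sigma_{n-1})$, by (21) and (24). This is impossible for a Gaussian of variance $2\sigma_{n-1}^2$.

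Let $r_n=\min_\lambda\|T_n(w-\lambda x)\|$, attained at $\lambda=\chi_n$. The sequence $r_n$ is non-increasing, and $\chi_n\to\chi$ by (24). Put $e_n=w-\chi_nx$ and $b_n=a-\Gamma\chi_n$. For large $n$, equation (21) says that $x=(\kappa+Wx+\Gamma e_n)_+/b_n$. Compare this with

$$\hat x=\big(\kappa+Wx+\Gamma(1-T_n)e_n\big)_+/b_n .$$

We have $\|x-\hat x\|\le|\Gamma|r_n/b_n$. The argument of the positive part tends to $bx-y$, which is almost surely non-zero. Hence $1_{\hat x>0}\to P$ in probability.

Gaussian integration by parts, conditional on $\mathcal H_n$, shows that $T_{n-1}W^\dagger\hat x$ is a multiple of $T_{n-1}x$. The difference $x-\hat x$ is supported on $\{x>0\}\cup\{\hat x>0\}$. As in (22), it follows that

$$r_n\le r_{n-1}\le\|T_{n-1}W^\dagger(x-\hat x)\|\le\big(|\Gamma|\sqrt\phi/b+o(1)\big)\,r_n .$$

The factor on the right is eventually less than one, so $r_n=0$ for large $n$.

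If $r_n=0$, then $\hat x=x$, so $r_{n-1}=0$ and $\chi_{n-1}=\chi_n$. Descending to $T_{-1}=1$ gives $w=\chi x$.

Thus $x=(\kappa+Wx)_+/b$, and $\Delta=\kappa/\|x\|$ solves (9). By (25), $\Delta z(\Delta)=b-\chi\ge0$. So $\Delta\ge0$, and therefore $u\ge u_c$. This proves (B).

## 4. Phase diagram and discussion of results

Combining (A) and (B) with Appendix B gives the following result for the $N$-species system (2). The limits $N\to\infty$ are in probability.

**Theorem.** *Let the couplings and initial conditions be as in section 2.*

*(i) Suppose $-1\le\Gamma\le1$ and $u>u_c(\Gamma)$. There are vectors $\mathbf x^*\in\mathbb R^N$, which depend on the couplings but not on the initial condition, such that*

$$\lim_{t\to\infty}\lim_{N\to\infty}\frac1N\sum_i|x_i(t)-x_i^*|=0,\qquad\sup_T\lim_{N\to\infty}\int_0^T\frac1N\sum_i\big(x_i(t)-x_i^*\big)^2dt<\infty .$$

*Their empirical distribution tends to the law of $(\Delta+\xi)_+/w_1(\Delta)$, where $\Delta>0$ solves (9).*

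*(ii) Suppose $-1<\Gamma<1$ and $0<u<u_c(\Gamma)$. Then*

$$\limsup_{t,t'\to\infty}\ \lim_{N\to\infty}\frac1N\sum_i|x_i(t)-x_i(t')|>0 .$$

Part (i) shows that the fixed point postulated in [2,3] is reached throughout the linearly stable phase. In particular, two runs with the same couplings and independent initial conditions approach each other. Part (ii) accounts for the volatile trajectories that [3] reports below the transition.

The table compares the threshold with the condition used in [9–11].

| $\Gamma$ | $-1/2$ | $0$ | $1/2$ | $1$ |
|---|---|---|---|---|
| positive definiteness, $\sqrt{(1+\Gamma)/2}$ | 0.500 | 0.707 | 0.866 | 1.000 |
| this work, $u_c$ | 0.177 | 0.354 | 0.530 | 0.707 |

The ratio of the two thresholds is $2/\sqrt{1+\Gamma}$, which diverges as zero-sum games are approached. Positive definiteness controls every direction in $\mathbb R^N$. Inequality (11) only has to control the states that the dynamics can produce from an initial condition independent of the couplings. In its smaller range, the classical argument does give more in one respect: it covers every positive initial condition and the limit $t\to\infty$ at fixed $N$.

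## 5. Concluding remarks

For pairwise Gaussian couplings, the linear stability line is also the threshold for convergence from random initial conditions. For $\Gamma\le0$ this follows from a decreasing relative entropy. For $\Gamma>0$ it follows from positivity of the response, together with a proof that early times are forgotten.

Several cases remain open. We have not treated the line $u=u_c$, the case $\Gamma=1$ below the transition, or the opposite order of limits. Nor do the results cover the interactions of order $p\ge3$ studied in [3]. There the noise is no longer a linear function of the concentration, so (6) does not apply.

## Appendix A. Construction of the effective process

Fix a time $T$ and a cutoff $\varrho$. Take as input a continuous curve $x(t)\in\mathcal H$ and a kernel $Q$. Project $x(t)$ onto the ball of radius $\varrho$, clip $Q$ to $[-\varrho,\varrho]$, and set $\kappa=\langle xMx\rangle$ and $\eta=Wx$. Solve the first equation in (4) path by path, call the solution $\hat x$, and put $\hat Q=\Gamma\langle R\rangle$.

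The identity $e^{a\hat X}=1+ax_0\int_0^te^{h+Q\hat X}$ and Gronwall's inequality give

$$\hat X+|\log(\hat x/x_0)|\le c\,\big(1+\sup_{[0,T]}|h|\big).\tag{A1}$$

Since $\sup|h|\le\int_0^T(|\kappa|+|\eta|)$ has Gaussian tails, all moments of $\hat x$ are bounded. The kernel $\Pi Q$ is bounded by $\varrho$, so (5) gives $\int|R(t,t')|dt'\le c$ and $|R(t,t')|\le c\hat x(t')$. These bounds justify the Gaussian integrations by parts. They also show that $\hat Q$ is continuous, and so is

$$G(t,t')=\big\langle\hat x(t)\big[1+\big((Q-a)R1_{[t',\infty)}\big)(t)\big]\big\rangle .$$

Under a variation of the input,

$$\delta\hat X=R(\delta h+\delta Q\,\hat X),\qquad\delta\log\hat x=\delta h+\delta Q\,\hat X+(Q-a)\delta\hat X,$$

$$\delta(Rf)=R\big[(f+(Q-a)Rf)\,\delta\log\hat x+\delta Q\,Rf\big].$$

For two inputs, let $D_x(t)$ and $D_Q(t)$ be the suprema up to time $t$ of $\|\delta x\|$ and $\int|\delta Q|dt'$. Every $L^j$ norm of $\sup_{[0,t]}|\delta h|$ is at most $c_j\int_0^tD_x$. Interpolating between the inputs and using Hölder's inequality, we find that the outputs satisfy

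$$\hat D_x\le c\Big(D_Q+\int_0^tD_x\Big),\qquad\hat D_Q\le c\int_0^t(D_x+D_Q).$$

Two applications of the map thus bound the distance by $c\int_0^t(D_x+D_Q)$. Picard iteration converges to a unique fixed point.

Until a cutoff acts, this fixed point obeys (6). Then $\frac d{dt}\langle x\rangle=\kappa(\langle x\rangle-1)$, so $\langle x\rangle=1$, and the estimates of section 3.1 apply. From $\|Q\|_{4/a}\le a/2$ and (5) we get $|R(t,t')|\le2x(t')e^{4t/a}$, hence $|Q|\le2e^{4T/a}$. Together with (8) and (A1), this bounds $\|x(t)\|$ independently of $\varrho$. For large $\varrho$ the cutoffs therefore never act.

Finally, $Wx$, $W^\dagger x$ and $x$ have Gaussian tails, uniformly on $[0,T]$. For $W^\dagger x=Gx$ this follows from (A1). For $x$ it follows from

$$x(t)\le\max\Big\{x_0,\ \sup_{[0,T]}(\kappa+\eta+\Gamma Gx)/a\Big\},$$

because $\dot\eta=W\dot x$ is Gaussian with bounded variance.

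## Appendix B. The thermodynamic limit

We use the master theorem of Yang [17]. Let $Y$ be a matrix with independent $\mathcal N(0,1/N)$ entries. Consider finitely many vectors generated from independent standard Gaussian vectors by multiplications with $Y$ or $Y^\top$ and by polynomially bounded componentwise maps. Then empirical averages of polynomially bounded functions of their components converge almost surely.

In the limit, $Y\mathbf f$ is replaced by $\zeta_f+\sum_gg\,\langle\partial f/\partial\tilde\zeta_g\rangle$, where the sum runs over earlier products $Y^\top\mathbf g$. The rule for $Y^\top$ is symmetric. Here $\zeta$ and $\tilde\zeta$ are centred Gaussian families with covariances $\langle fg\rangle$, independent of each other and of the initial variables.

Up to a diagonal matrix of vanishing norm, $-J=\alpha Y+\alpha'Y^\top$ with $\alpha^2+\alpha'^2=1$ and $2\alpha\alpha'=\Gamma$. We may write $x_0$ as a bounded function of a Gaussian.

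Call $f_1,f_2,\dots$ *elementary* if each $f_j$ is a smooth Lipschitz function of $x_0,Wf_1,\dots,Wf_{j-1}$. By induction on $n$, elementary variables are dense in every $\mathcal H_n$, and hence in $\mathcal H$. For them $W^\dagger f_j=\sum_{l<j}c_{jl}f_l$, where $c_{jl}=\langle\partial f_j/\partial(Wf_l)\rangle$.

Define vectors $\mathbf f_j$ by the same functions, with $Wf_j$ replaced by $-J\mathbf f_j-\Gamma\sum_lc_{jl}\mathbf f_l$. By the theorem, the joint empirical law of $\mathbf x(0)$, $\mathbf f_j$ and $(a+J)\mathbf f_j$ converges, with second moments, to the law of $x_0$, $f_j$ and $Mf_j$.

It remains to prove a stability estimate, since (2) is not uniformly Lipschitz. From here on, brackets and norms denote averages over $i$.

Fix $T$ and a large $L$, and put $\tau=e^{-c_0L^2}$ with a small $c_0>0$. Approximate the effective process by a piecewise constant elementary curve. Let $\tilde x(t)$ be the corresponding vector, and put $\tilde\kappa=\langle\tilde x(a+J)\tilde x\rangle$.

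By the tail bounds of Appendix A, a sufficiently accurate approximation has the following properties on $[0,T]$, with probability tending to one:

$$\Big\|\tilde x-\min\big\{L,\,x(0)e^{\int_0^t(\tilde\kappa-(a+J)\tilde x)}\big\}\Big\|\le\tau,\qquad\big\|(|J\tilde x|-aL/2)_+\big\|\le\tau,$$

as well as $|\langle\tilde x\rangle-1|\le\tau$ and $\|\tilde x\|\le c$.

With probability tending to one we also have $\|J\|\le3$, and $|\langle vJv\rangle|\le\frac a2\|v\|^2$ for all $v$ with at most $N/L$ non-zero entries. The second bound follows from a union bound. Supports and nets contribute $e^{cN(\log L)/L}$ terms, each of probability at most $2e^{-ca^2N}$.

Let $x$ solve (2), and put

$$\delta=x-\tilde x,\qquad v=(x-L)_+,\qquad\ell=\|\min(x,L)-\tilde x\| .$$

Then $v$ has at most $N/L$ non-zero entries, $\|\delta\|\le\ell+\|v\|$, and $\langle v\rangle\le\ell+\tau$. Since $\min(x,L)$ is $L$-Lipschitz as a function of $\log x$,

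$$\ell\le\tau+cL\int_0^t\big(\|\delta\|+\|\delta\|^2\big).\tag{B1}$$

The quantity $\psi=\langle v-L(\log(x/L))_+\rangle$ is non-negative and vanishes at $t=0$. Using $\kappa\le c(1+\|\delta\|^2)$, we obtain for large $L$

$$\dot\psi=\langle v(\kappa-ax-Jx)\rangle\le-\tfrac a2\|v\|^2+(3\ell+\tau)\|v\|+c(\ell+\tau)\|\delta\|^2.\tag{B2}$$

Let $I(t)=\int_0^te^{-2Lt'}\|\delta\|^2dt'$. As long as $e^{2Lt}I\le L^{-2}$, inequality (B1) gives

$$\ell^2\le2\tau^2+cLe^{2Lt}I=O(1/L).$$

Then (B2) gives $\dot\psi\le-\frac a4\|v\|^2+c(\ell^2+\tau^2)$. Integrating against $e^{-2Lt}$ yields $I\le c\tau^2+cL\int_0^tI$, and so $I\le c\tau^2e^{cLT}$. For large $L$ the condition $e^{2Lt}I\le L^{-2}$ therefore holds on all of $[0,T]$.

Both $\int_0^T\|\delta\|^2$ and $\sup_{[0,T]}\langle|\delta|\rangle\le\sup_{[0,T]}(2\ell+\tau)$ can thus be made arbitrarily small by increasing $L$.

To define $\mathbf x^*$, take elementary approximations of $x_*$ that do not involve $x_0$, and let their accuracy improve sufficiently slowly with $N$. The three limits $N\to\infty$ in the theorem then equal $\langle|x(t)-x_*|\rangle$, $V(T)$ and $\langle|x(t)-x(t')|\rangle$, evaluated for the effective process.
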